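\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\lines}{\mathcal L}
\newcommand{\Sim}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1_\infty}

\begin{document}
\title{An Inverse Szemer\'edi--Trotter Theorem for Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $n^\alpha\times n^{1-\alpha}$ Cartesian product, with $1/3<\alpha\le 1/2$, and $n$ lines that form $n^{4/3-o(1)}$ incidences with it.
We prove that almost all of these incidences come from $n^{1/3+o(1)}$ families of $n^{2/3+o(1)}$ parallel lines.
We also prove that both factors of the product, and the $y$-intercepts of each family, have almost maximal additive energy.
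These exponents are optimal.
This strengthens a theorem of Sheffer and Silier and shows that its concurrent case never occurs, which answers a question of Dasu, Sheffer, and Shen.

The proof moves the configuration into a number field and studies the heights of the gaps between nearby points of a line.
\end{abstract}

\section{Introduction}

For a set $\pts$ of points and a set $\lines$ of lines in $\RR^2$, let $I(\pts,\lines)$ be the number of \emph{incidences}, that is, of pairs $(p,\ell)\in\pts\times\lines$ with $p\in\ell$.
The basic bound for this quantity is from \cite{ST}.

\begin{theorem}\label{th:ST}{\bf (Szemer\'edi and Trotter)}
All finite $\pts$ and $\lines$ satisfy
\[ I(\pts,\lines)=O\big(|\pts|^{2/3}|\lines|^{2/3}+|\pts|+|\lines|\big). \]
\end{theorem}

The \emph{structural}, or \emph{inverse}, problem is to describe the configurations that come close to this bound.
Erd\H os and Elekes found lattices of $n$ points that form $\Theta(n^{4/3})$ incidences with $n$ lines.
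Sheffer and Silier \cite{SS} showed that the $n^\alpha\times n^{1-\alpha}$ lattice does so for every $1/3\le\alpha\le1/2$.
Their lines form $\Theta(n^{1/3})$ families of $\Theta(n^{2/3})$ parallel lines.
Guth and Silier \cite{GS} and Currier \cite{Cur} found further examples in number fields.

In the other direction, extremal configurations are known to contain large cliques \cite{Sol}, to have structured cell decompositions \cite{KS}, and to be rigid \cite{CSY}.
For Cartesian products, the main result is the following theorem from \cite{SS}.
We write $E^+(X)$ for the number of solutions to $x_1+x_2=x_3+x_4$ in $X$, and $E^\times(X)$ for its multiplicative analogue.
As in \cite{DSS}, a line is \emph{proper} if it contains $\Theta(n^{1/3})$ of the points.

\begin{theorem}\label{th:SS}{\bf (Sheffer and Silier)}
Fix $1/3<\alpha<1/2$.
Suppose that $|A|=n^\alpha$, $|B|=n^{1-\alpha}$, $|\lines|=n$, and $I(A\times B,\lines)=\Theta(n^{4/3})$.\\
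(a) Among the proper lines of $\lines$ there are either $\Omega(n^{1-\beta}/\log n)$ parallel families of size $\Theta(n^\beta)$ with distinct slopes, where $1-2\alpha\le\beta\le2/3$, or $\Omega(n^{1-\gamma}/\log n)$ disjoint concurrent families of size $\Theta(n^\gamma)$, where $1-\alpha\le\gamma\le2/3$.\\
(b) In the parallel case, there are a number $t$ and a set $S$ of $\Omega(n^{1-\beta}/\log^2n)$ of the slopes, such that the $y$-intercepts of each corresponding family have additive energy $\Theta(t)$ and $E^\times(S)\cdot t=\Omega(n^{3-\alpha}/\log^{12}n)$.
\end{theorem}

Dasu, Sheffer, and Shen \cite{DSS} asked whether the concurrent case can be removed, whether $\beta=2/3$ always holds, and whether the logarithms are needed.
They answered these questions when $A$ and $B$ are arithmetic progressions.
They also excluded the concurrent case under weaker additive assumptions, such as $A$ being an arithmetic progression.

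\parag{Our structural results.}
We make no assumption about $A$ and $B$ beyond their sizes.
Their additive structure is part of the conclusion.

\begin{theorem}\label{th:main}
For every $1/3<\alpha\le1/2$ and $\eps>0$ there exists $\eta>0$ such that the following holds for all large $n$.
Let $A,B\subset\RR$ have sizes $n^\alpha$ and $n^{1-\alpha}$, and let $\lines$ be a set of $n$ lines.
Then there exists $\lines'\subseteq\lines$ with $I(A\times B,\lines\setminus\lines')\le n^{4/3-\eta}$ such that:\\
(a) The lines of $\lines'$ have at most $n^{1/3+\eps}$ slopes. Each of these slopes is shared by between $n^{2/3-\eps}$ and $n^{2/3+\eps}$ lines of $\lines'$.\\
(b) The $y$-intercepts of each such parallel family have additive energy at least $n^{2-\eps}$.\\
(c) If $I(A\times B,\lines)>n^{4/3-\eta}$, then $E^+(A)\ge|A|^3n^{-\eps}$ and $E^+(B)\ge|B|^3n^{-\eps}$.
\end{theorem}

Thus, in Theorem \ref{th:SS} one can always take $\beta=2/3-o(1)$ and $t=n^{2-o(1)}$, and no alternative involving $E^\times(S)$ is needed.
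Theorem \ref{th:main} also covers square products, for which the bound $\beta\ge1-2\alpha$ would say nothing, and it allows a polynomial loss in the number of incidences.
The lattice examples show that the exponents in (a) are the correct ones.
Those in (b) and (c) are the largest possible, since $E^+(X)\le|X|^3$.

\begin{corollary}\label{co:conc}
Let $A,B,\lines$ be as in Theorem \ref{th:main} and fix $\gamma>1/3$.
Disjoint concurrent families, each consisting of at least $n^\gamma$ proper lines of $\lines$, contain $O(n^{1-\eta})$ lines in total, for some $\eta=\eta(\alpha,\gamma)>0$.
In particular, the concurrent case of Theorem \ref{th:SS} does not occur for large $n$.
\end{corollary}

Our proof gives no explicit value of $\eta$ and does not cover $\alpha=1/3$.
It also does not replace $n^\eps$ with a constant, so it does not settle the question about logarithms.

\parag{Heights.}
Extremality forces the $x$-coordinates of two nearby points of a typical line to be almost independent of their $y$-coordinates.
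We combine this with all the absolute values of a number field.
Roughly speaking, we show that the two gaps between the points are the denominator and the numerator of the slope, up to factors of negligible height.
We then deduce that the gaps do not change along the line, and finally that there are few gaps altogether.

Several of the ideas come from elsewhere.
The use of nearby points follows Solymosi \cite{Sol}.
Treating lines as affine maps goes back to Elekes \cite{El} and is the basis of \cite{SS}.
We count with Hrushovski's pseudofinite dimension \cite{Hr}, as presented by Bays and Breuillard \cite{BB}.
Lemma \ref{le:gaps} borrows from \cite{BB} and from the sum-difference arguments of Katz and Tao \cite{KT}.
Lemma \ref{le:sample} is a relative of covering arguments in Kolmogorov complexity \cite{VV}.
The idea of applying heights and the product formula to an extremal incidence problem is also not ours.
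To the best of our knowledge, it underlies OpenAI's recent power saving for unit distances \cite{OAI}.
We use no statement from that work.

\parag{Additional results.}
We deduce Theorem \ref{th:main} from a result that allows other richness parameters.
A line is \emph{$k$-rich} if it contains at least $k$ of the points.

\begin{theorem}\label{th:rich}
For every $\eps>0$ there exists $\eta>0$ such that the following holds for all large $n$.
Let $A,B\subset\RR$ satisfy $|A||B|=n$, and let $k$ be an integer with $n^\eps\le k\le n^{-\eps}\min\{|A|,|B|\}$.
Let $\lines$ be a set of at least $n^{2-\eta}/k^3$ lines that are $k$-rich in $A\times B$.
Then $E^+(A)\ge|A|^3n^{-\eps}$, $E^+(B)\ge|B|^3n^{-\eps}$, and $\lines$ contains a parallel family whose $y$-intercepts have additive energy at least $n^{3-\eps}/k^3$.
\end{theorem}

Some restriction on $k$ is needed at both ends.
Generic sets give a counterexample with $k=2$, and a geometric progression $A=B$ gives one with $k=\lfloor|A|/2\rfloor$.

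Sections \ref{sec:prelim} and \ref{sec:heights} contain general tools.
Sections \ref{sec:line} and \ref{sec:along} study a typical line of a counterexample to Theorem \ref{th:rich}.
The proofs are completed in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\parag{Rich lines and energies.}
By Theorem \ref{th:ST}, a set of $m$ points has $O(m^2/k^3+m/k)$ lines that are $k$-rich, for every $k\ge2$.
Let $E^+(X,Z)$ count the solutions to $x+z=x'+z'$ with $x,x'\in X$ and $z,z'\in Z$.
By Cauchy--Schwarz, $E^+(X,Z)^2\le E^+(X)E^+(Z)$.

We identify a non-axis-parallel line with the affine map of which it is the graph.
The \emph{line energy} $E(W)$ of a set $W$ of such lines is the number of solutions to $w_1^{-1}\circ w_2=w_3^{-1}\circ w_4$ in $W$.
We need the following bound from \cite{PRRW}.

\begin{theorem}\label{th:PRRW}{\bf (Petridis, Roche-Newton, Rudnev, and Warren)}
If the largest parallel or concurrent family in $W$ has $M$ lines, then $E(W)=O(M^{1/2}|W|^{5/2})$.
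\end{theorem}

\parag{Dimension.}
We work in a non-principal ultrapower of $(\mathbb N,+,\cdot)$ over a countable index set.
The language has countably many constants, one of which is an infinite integer $n$.
Algebraic numbers, places of number fields, finite sets, and tuples are coded by integers.
We call the elements of the ultrapower \emph{objects}.
Cardinalities of finite sets are definable, and so are comparisons between the heights, norms, and integrals that appear below.
Here $O(\cdot)$ hides a standard factor and $o(\cdot)$ an infinitesimal one.
Accuracy parameters such as $\eta$ are standard positive rationals.

The \emph{dimension} $\dim X$ of an internal finite set is the standard part of $\log|X|/\log n$.
For an object $p$ and a countable set $Q$ of objects, put
\[ \delta(p\mid Q)=\inf\{\dim X\ :\ p\in X,\ X\text{ is definable from }Q\}. \]
We omit $Q$ when it is empty.
It may help to think of $\delta$ as conditional entropy, in units of $\log n$.

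We call $p$ \emph{simple over $Q$} if $\delta(p\mid Q)=0$.
Objects $p,q$ are \emph{independent over $Q$} if $\delta(p\mid Q,q)=\delta(p\mid Q)$.
A \emph{copy} of $p$ over $Q$ is an object that lies in the same $Q$-definable sets as $p$.
We use the following standard facts \cite[Section 2]{BB}.

\begin{itemize}
\item[(D1)] $\delta(p,q\mid Q)=\delta(p\mid Q,q)+\delta(q\mid Q)$.
In particular, adding countably many simple objects to the constants changes no value of $\delta$.
\item[(D2)] If $X_1\supseteq X_2\supseteq\cdots$ are $Q$-definable and have dimension at least $s$, then some $p\in\bigcap X_m$ has $\delta(p\mid Q)\ge s$.
Thus every object has a \emph{fresh copy} over $Q$, meaning a copy that is independent over $Q$ of all the objects chosen so far, taken together.
\item[(D3)] (Saturation.) Countably many definable conditions have a common solution if every finite subfamily does.
If $p'$ is a copy of $p$ over $Q$, then for every $q$ some $(p',q')$ is a copy of $(p,q)$ over $Q$.
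Passing to a copy of a tuple preserves the values of $\delta$ among its entries.
\end{itemize}

By (D1), if $t$ is simple over $(Q,p)$ and also over $(Q,q)$, then
\begin{equation}\label{eq:submod}
\delta(t\mid Q)\le\delta(p\mid Q)+\delta(q\mid Q)-\delta(p,q\mid Q).
\end{equation}
Let a point $z$ lie on a line $\ell$, and suppose that $\theta=\delta(z\mid Q,\ell)>0$.
Applying Theorem \ref{th:ST} to $Q$-definable sets that contain $z$ and $\ell$ gives
\begin{equation}\label{eq:ST}
\delta(\ell\mid Q)+3\theta\le2\delta(z\mid Q)\qquad\text{or}\qquad\delta(\ell\mid Q)+\theta\le\delta(z\mid Q).
\end{equation}

The next lemma replaces an independent object with a simple one that does at least as well.

\begin{lemma}\label{le:sample}
Let $Y$ be a $Q$-definable set of finite dimension, let $q\in Y$, and let $\delta(p\mid Q)<\infty$.
For a $Q$-definable real function $\rho$, put $Y'=\{q'\in Y:\rho(p,q')\le\rho(p,q)\}$.\\
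(a) $\dim Y'\ge\delta(q\mid Q,p)$.\\
(b) $Y'$ meets a set $Y_0\subseteq Y$ that is definable from $Q$ and one simple object and has $\dim Y_0\le\dim Y-\dim Y'$.\\
In particular, if $\delta(q\mid Q,p)=\dim Y$, then $\dim Y_0=0$ and some $q_0\in Y'$ is simple over $Q$.
\end{lemma}
\begin{proof}
Let $M$ be the largest power of two with $M\le|Y'|$.
It is one of $O(\log n)$ such powers, so it is simple.
Order $Y$ by $\rho(p,\cdot)$, breaking ties by codes.
Then $q$ is among the first $2M$ elements, which gives (a).
The first $M$ elements lie in $Y'$.

Let $X\ni p$ be $Q$-definable and of finite dimension.
By random sampling and a union bound, some set of $O(|Y|\log(2|X|)/M)$ elements meets the first $M$ elements of the order of every $p'\in X$.
Let $Y_0$ be the first smallest set with this property.
\end{proof}

\begin{lemma}\label{le:energy}
Let $X$ be a $Q$-definable set of numbers.
Let $p\in X$ and a number $\zeta$ have finite dimension and be independent over $Q$.
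If $\delta(p+\zeta\mid Q)\le\delta(p\mid Q)$, then $E^+(X)\ge n^{2\delta(p\mid Q)+\delta(\zeta\mid Q)-o(1)}$.
\end{lemma}
\begin{proof}
Put $s=\delta(p\mid Q)$ and $t=\delta(\zeta\mid Q)$.
Take $Q$-definable sets $Z\ni\zeta$ and $S\ni p+\zeta$ of sizes at most $n^{t+\eta}$ and $n^{s+\eta}$.
At least $n^{s+t-o(1)}$ pairs of $X\times Z$ have their sum in $S$.
Hence $E^+(X,Z)\ge n^{s+2t-\eta-o(1)}$.
Now use $E^+(X,Z)^2\le E^+(X)|Z|^3$ and let $\eta\to0$.
\end{proof}

\section{Heights}\label{sec:heights}

Let $F$ be a number field.
For a place $\nu$ of $F$, let $|\cdot|_\nu$ extend the usual real or $p$-adic absolute value.
The \emph{weight} of $\nu$ is $\omega_\nu=[F_\nu:\mathbb Q_\nu]/[F:\mathbb Q]$.
The infinite places have total weight one.
The \emph{height} $h(\xi)=\sum_\nu\omega_\nu\log\max\{1,|\xi|_\nu\}$ does not depend on the field that contains $\xi$.
For $\xi\ne0$, the product formula gives $h(1/\xi)=h(\xi)$ and $\sum_\nu\omega_\nu\big|\log|\xi|_\nu\big|=2h(\xi)$.
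Also,
\[ h(\xi\xi')\le h(\xi)+h(\xi'),\qquad h(\xi+\xi')\le h(\xi)+h(\xi')+\log2. \]
See \cite[Chapter 1]{BG}.
Fix an absolute integer $K$ such that, for every $H\ge1$, at most $1000$ field operations on numbers of height at most $H$ produce a number of height at most $KH$.

A \emph{frame} is a pair $f=(f_0,f_1)$ of distinct real algebraic numbers.
The coordinate of $y$ in this frame is $[y]_f=(y-f_0)/(f_1-f_0)$.
We put
\[ D(f,f')=1+h([f'_0]_f)+h([f'_1]_f),\qquad Y_H(f)=\{y\in Y:h([y]_f)\le H\}. \]
Then $D(f',f)=O(D(f,f'))$ and $D(f,f'')=O(D(f,f')+D(f',f''))$.

We think of $Y_H(f)$ as the line through $f_0$ and $f_1$ over the numbers of low height.
The goal of this section is an analogue of Beck's theorem \cite{Beck} for these lines.
We begin with a fact about ordinary lines.

\begin{lemma}\label{le:corners}
Let $\pts\subset\RR^2$ be a finite set with $\Delta$ non-collinear ordered triples, and let $t\ge3$.
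Then $O(\Delta/t)$ of these triples $(p,p',p'')$ have both lines $pp'$ and $pp''$ $t$-rich.
\end{lemma}
\begin{proof}
Let $N=|\pts|$, where we may assume that $t\le N$.
Let $\ell_0$ be a richest line and let $N'=|\pts\setminus\ell_0|$.
Then $\Delta\ge N(N-1)N'$.
Call a $t$-rich line other than $\ell_0$ \emph{short} if it has at most $\sqrt{N'}$ points off $\ell_0$, and \emph{long} otherwise.

A dyadic sum of the rich lines bound shows that $O(N'^2/t)$ pairs lie on short lines.
Thus $O(NN'^2/t)$ of our triples use a short line.
There are $O(\sqrt{N'})$ long lines, so they form $O(N')$ incidences with $\pts$.
A triple that uses no short line is determined by two incidences with distinct lines, one long and the other long or equal to $\ell_0$.
There are $O(NN')$ such triples.
Both bounds are $O(N^2N'/t)$.
\end{proof}

\begin{lemma}\label{le:beck}
Let $Y$ be a $Q$-definable set of real algebraic numbers with $0<\dim Y<\infty$.
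Let $f\in Y^2$ satisfy $\delta(f\mid Q)=2\dim Y$, and let $H\ge1$ be an integer with $\dim Y_H(f)>0$.
Then $\dim Y_{CH}(f)=\dim Y$ for some standard $C$.
Moreover, some frame $f'\in Y^2$ is simple over $Q$ and has $D(f,f')=O(H)$.
\end{lemma}
\begin{proof}
Let $m=|Y|$.
Choose a standard rational $\tau>0$ with $|Y_H(f)|\ge t=\lceil m^\tau\rceil$.
Put $J=\lceil6/\tau\rceil$ and $C=K^{J+1}$.
Suppose that $|Y_{CH}(f)|\le m^{1-\eta}$ for some $\eta$.

Call a frame $g\in Y^2$ \emph{bad} if some integer $H(g)\ge1$ satisfies $|Y_{H(g)}(g)|\ge t$ and $|Y_{CH(g)}(g)|\le m^{1-\eta}$.
We take the least such integer.
The bad frames form a $Q$-definable set that contains $f$, so their number is $G=m^{2-o(1)}$.
A \emph{corner} is a triple $T=(y_1,y_2,y_3)$ such that $g=(y_1,y_2)$ and $g'=(y_1,y_3)$ are bad, $H(g')\le H(g)$, and $y_3\notin Y_{CH(g)}(g)$.
By Cauchy--Schwarz, the number of corners is at least
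\[ G^2/(2m)-Gm^{1-\eta}=m^{3-o(1)}. \]
We obtain a contradiction by showing that it is $O(m^3t^{-1/2})$.

View triples as column vectors.
Let $N_L(T)$ be the set of triples $RT\in Y^3$, where $R$ is an invertible real algebraic $3\times3$ matrix with row sums one and with entries of height at most $L$.
We have $1\le|N_L(T)|\le m^3$.
So for each corner $T$ there exists $L(T)=K^sH(g)$, with $0\le s<J$, such that
\[ |N_{KL(T)}(T)|\le t^{1/2}|N_{L(T)}(T)|. \]
Go over the corners in decreasing order of $L(T)$.
Select $T$ if $N_{L(T)}(T)$ is disjoint from the corresponding sets of the corners that are already selected.
Every corner $T^*$ can then be assigned to a selected $T$ with $L(T^*)\le L(T)$ and $R^*T^*=RT$, where both matrices have entries of height at most $L(T)$.

Fix a selected $T=(y_1,y_2,y_3)$ and write $L=L(T)$.
Let $\pts$ be the set of real algebraic row vectors $p$ with sum one, with entries of height at most $KL$, and with $pT\in Y$.
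This set lies in a plane.
The map $p\mapsto pT$ is injective on $\pts$.
Otherwise we would get $h([y_3]_g)\le K^2L\le CH(g)$, which the definition of a corner forbids.
Hence $\pts$ has at most $|N_{KL}(T)|$ non-collinear ordered triples.

If $T^*$ is assigned to $T$, then the rows $p_1,p_2,p_3$ of $(R^*)^{-1}R$ are non-collinear points of $\pts$ that determine $T^*$.
The first two entries of $T^*$ form a bad frame.
So there are $t$ numbers $\lambda$ of height at most $L$ with $((1-\lambda)p_1+\lambda p_2)T\in Y$.
Thus $p_1p_2$ is $t$-rich in $\pts$, and so is $p_1p_3$.
By Lemma \ref{le:corners}, $O(t^{-1/2}|N_L(T)|)$ corners are assigned to $T$.
Summing over the selected corners gives $O(m^3t^{-1/2})$.

For the last assertion, use (D2) to pick a frame $q\in Y_{CH}(f)^2$ with $\delta(q\mid Q,f)=2\dim Y$.
Then apply Lemma \ref{le:sample} with $p=f$ and $\rho=D$.
\end{proof}

\section{A generic line}\label{sec:line}

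Assume that Theorem \ref{th:rich} fails for some $\eps$.
Take a sequence of counterexamples with $n\to\infty$ and $\eta\to0$.
Collinearity, parallelism, and the additive relations in $A$, in $B$, and among $y$-intercepts are expressed by finitely many integer polynomials in the elements of $A\cup B$.
By Tarski's transfer principle, we can keep the signs of these polynomials and the order of the elements while making all the elements real algebraic.

Pass to the ultrapower, with $A,B,\lines,k,n$ as constants.
Let $r$ be the standard part of $\log k/\log n$, and write
\[ \dim A=a+r,\qquad\dim B=b+r. \]
Then $a,b,r\ge\eps$ and $a+b+2r=1$.
We do not assume that $a\le b$.
By the rich lines bound, $\dim\lines=2-3r=2a+2b+r$.
This remains true after we discard the axis-parallel lines, of which there are at most $|A|+|B|$.

Fix $\ell\in\lines$ with $\delta(\ell)=2a+2b+r$, and write it as $y=cx+c_0$.
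A point $z\in\ell\cap(A\times B)$ is \emph{generic} if $\delta(z\mid\ell)\ge r$.
Such points exist by (D2).

\begin{lemma}\label{le:generic}
Let $z$ be generic.\\
(a) $\delta(z\mid\ell)=r$, $\delta(z)=\dim A+\dim B$, and $\delta(\ell\mid z)=a+b$.\\
(b) If $q$ is simple over $\ell$, then $\delta(q\mid z)\ge\min\{\delta(q)/2,\,a+b\}$.
\end{lemma}
\begin{proof}
We have $\delta(z)\le a+b+2r$.
So the second alternative of \eqref{eq:ST} is false and the first holds with equality.
This gives (a).
For (b), apply \eqref{eq:ST} over $q$, with $\theta=r$, $\delta(\ell\mid q)=\delta(\ell)-\delta(q)$, and $\delta(z\mid q)=\delta(z)-\delta(q)+\delta(q\mid z)$.
\end{proof}

\parag{Close points.}
Split each of $A$ and $B$ into $k$ \emph{blocks} of consecutive elements, as evenly as possible.
The blocks have dimensions $a$ and $b$.
Let $i(x)$ and $j(y)$ be the indices of the blocks of $x\in A$ and $y\in B$.
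Generic points $z_1=(x_1,y_1)$ and $z_2=(x_2,y_2)$ are \emph{close} if
\[ |i(x_1)-i(x_2)|+|j(y_1)-j(y_2)|\le n^{o(1)}. \]
In this case $i(x_1)$ and $i(x_2)$ are simple over each other, and so are $j(y_1)$ and $j(y_2)$.
For distinct close points we write
\[ u=(x_1,x_2),\qquad v=(y_1,y_2),\qquad d=x_2-x_1,\qquad e=y_2-y_1=cd, \]
and call $(u,v)$ a \emph{close pair}.
The corresponding quantities of another close pair $(u',v')$ carry primes.

Let $M=n^{o(1)}$ be a power of two that bounds the index differences of a close pair.
It is simple.
Let $U\ni u$ and $V\ni v$ be the sets of frames in $A^2$ and in $B^2$ whose block indices differ by at most $M$.
Then $\dim U=2a+r$ and $\dim V=2b+r$.

\begin{lemma}\label{le:close}
(a) Let $z$ be generic, let $q$ be simple over $\ell$, and let $N$ be standard.
There are $N$ distinct and pairwise close copies of $z$ over $(\ell,q)$.\\
(b) Every close pair satisfies $\delta(u,v)=\dim U+\dim V$.
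Over $(i(x_1),j(y_1))$, the numbers $x_1,x_2,y_1,y_2$ are jointly independent and have dimensions $a,a,b,b$.\\
(c) Every generic point $(x,y)$ satisfies $\delta(i(x)\mid\ell)=\delta(j(y)\mid\ell)=r$.
\end{lemma}
\begin{proof}
(a) Let $X\subseteq\ell\cap(A\times B)$ be $(\ell,q)$-definable and contain $z$, so that $\dim X\ge r$.
The indices $i$ and $j$ are monotone along $\ell$ and take at most $k$ values.
Hence some $N$ consecutive points of $X$ have index differences at most $n^{o(1)}$.
Now apply saturation.

(b) Two points determine $\ell$, so $\delta(u,v)\ge\delta(\ell,z_1)=2a+2b+2r$.
Fixing the two indices costs at most $2r$.
The individual upper bounds are immediate, so equality holds throughout.

(c) Suppose that $i(x)$ lies in an $\ell$-definable set of at most $n^{r-\eta}$ indices.
The points of $\ell\cap(A\times B)$ with these indices form a set $X$ with $\dim X\ge r$.
All but $n^{r-\eta}$ consecutive pairs of $X$ share the index $i$.
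For these pairs, the differences between the ranks in $A$ sum to at most $n^{r-\eta+a+o(1)}$.
So at least half of the consecutive pairs have equal $i$, rank difference at most $n^{a-\eta/2}$, and $j$-difference at most $8k/|X|$.
By (D2), one such pair has dimension at least $r$ over $\ell$.
Its two points determine each other over $\ell$, so it is a close pair.
It has $\delta(u)\le2a+r-\eta/2$, contradicting (b).
The proof for $j(y)$ is symmetric.
\end{proof}

\parag{Choosing coordinates.}
Swapping the axes, or applying an affine map to either axis, changes neither the hypotheses nor the conclusions of Theorem \ref{th:rich}.
We use this freedom to find a scale $H$ that bounds the heights of all generic points and is already attained inside a block.
Fix a close pair $(u,v)$ and add its $M$ to the constants.

\begin{lemma}\label{le:scale}
After possibly swapping the axes, and applying a simple affine map to each axis, there is a simple integer $H\ge1$ with the following properties.\\
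(a) The numbers $c,c_0$ and the coordinates of all generic points have height at most $H$.\\
(b) If $y$ lies in the block of $y_1$ or of $y_2$ and $1+h([y]_v)=o(H)$, then $\delta(y\mid v)=0$.
\end{lemma}
\begin{proof}
Let $Y$ be the union of the blocks of $y_1$ and $y_2$.
Let $H_B$ be the least positive integer with $|Y_{H_B}(v)|\ge|Y|^{1/2}$.
Define $H_A$ from $u$ in the same way.
By swapping the axes, we may assume that $H_A\le H_B$.

Fix a standard integer $T$ with $2r/T<a+b$.
For $s\in\{0,r/T,\dots,r\}$, split each of $A$ and $B$ evenly into $\lceil k^{1-s/r}\rceil$ intervals.
For $s=0$ we use the blocks.
Let $\kappa_s=(i_s,j_s)$ be the indices of the intervals that contain $x_1$ and $y_1$.
We claim that for each $s$ there are frames $f_A\in A^2$ and $f_B\in B^2$, simple over $i_s$ and over $j_s$ respectively, such that
\[ D(f_A,u)+D(f_B,v)=O(H_B). \]
For $s=0$, this follows from Lemmas \ref{le:beck} and \ref{le:close}(b).

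Assume the claim for $s$ and put $s'=s+r/T$.
Let $(u',v')$ be a fresh copy of $(u,v)$ over $(\ell,\kappa_{s'})$, and let $z'$ be either of its points.
Then $\kappa_{s'}$ is simple over $z'$ and $\delta(\kappa_s\mid\kappa_{s'})\le2r/T$.
Hence
\[ \delta(\ell\mid z',f_A,f_B)\ge a+b-2r/T>0. \]
The height of a line is the larger of the heights of its two coefficients.
In the coordinates given by $f_A$ and $f_B$, the line $\ell$ has height $O(H_B)$.
By Lemma \ref{le:sample}(a), a second line of $\lines$ through $z'$ has no larger height.
Intersecting the two lines, for both choices of $z'$, gives $D(f_A,u')+D(f_B,v')=O(H_B)$.

By monotonicity along $\ell$, we have $\delta(\kappa_{s'}\mid\ell)\le r-s'$.
Lemma \ref{le:close}(c) gives $\delta(i_s\mid\ell)\ge r-s$.
Since the copy is fresh,
\[ \delta(i_s\mid i_{s'},u')\ge\delta(i_s\mid\ell,\kappa_{s'})\ge s'-s\ge\delta(i_s\mid i_{s'}). \]
So $u'$ and $i_s$ are independent over $i_{s'}$, and $\delta(u'\mid i_{s'},f_A)=\delta(u'\mid i_{s'})\ge2a+s'$.
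This is the dimension of the set of frames of $U$ whose first entry is in the interval $i_{s'}$.
Lemma \ref{le:sample} gives a frame $f'_A$ that is simple over $i_{s'}$ and has $D(f_A,f'_A)\le D(f_A,u')$.
The same argument gives $f'_B$, which completes the induction.

For $s=r$ the frames are simple.
We add them to the constants and use them as coordinates.
Then $h(\ell)=O(H_B)$.
Let $H$ be $K$ times the least power of two that exceeds $1+h(\ell)$.
By Lemma \ref{le:sample}(a), a generic point $z$ lies on a second line of height at most $h(\ell)$.
This gives (a).
In the same way, $\ell$ contains a second point whose height is at most $h(z)=\max\{h(x),h(y)\}$.
Thus $H=\Theta(1+h(z))$, so $H$ is simple over $z$.
As $H$ is determined by $\ell$, Lemma \ref{le:generic}(b) shows that it is simple.

For (b), let $H'=\lceil1+h([y]_v)\rceil$ and suppose that $\delta(y\mid v)>0$.
Lemma \ref{le:sample}(a) gives $\dim Y_{H'}(v)>0$.
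Then Lemma \ref{le:beck} gives $H_B=O(H')=o(H)$.
This contradicts $H=O(H_B)$.
\end{proof}

From now on, $H$ is one of the constants.

\section{Heights along a generic line}\label{sec:along}

Let $F$ be the number field generated by $A\cup B$.
For an internal finitely supported real function $f$ on its places, put
\[ \|f\|=\frac1H\sum_\nu\omega_\nu|f(\nu)|. \]
The functions of norm $O(1)$, modulo those of norm $o(1)$, form an ultraproduct of $L^1$ spaces.
As a Banach lattice, this is again an $L^1$ space \cite{He}.
We call its elements \emph{vectors}, and write $\wedge$, $\vee$, and $f^+$ for minimum, maximum, and positive part.
Vectors $f,f'$ are \emph{disjoint} if $|f|\wedge|f'|=0$.
After rounding its values to rationals, every vector is represented by an object.
Let $\one$ be the indicator of the infinite places.

Let $\Sim_Q$ be the closure of the set of vectors represented by objects that are simple over $Q$.
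It is a closed vector sublattice.
We write $\Sim$ when $Q$ is empty.
Below, $\mu$ denotes a non-negative simple object of norm $O(1)$, and $T_\mu f=(f\wedge\mu)\vee(-\mu)$.
These $\mu$ form a directed family, along which $T_\mu f$ converges in norm to a vector $Pf$.
In the $L^1$ space, $Pf$ is the restriction of $f$ to the essential union of the supports of the $\mu$.
Thus $P$ and $1-P$ are linear, commute with $\wedge$ and $\vee$, and preserve every $\Sim_Q$.
We call $f$ \emph{sparse} if $Pf=0$.

For a non-zero $\xi\in F$ of height $O(H)$, define the vectors
\[ \Lambda(\xi)=(\log|\xi|_\nu)_\nu,\qquad\sigma(\xi)=(1-P)\Lambda(\xi). \]
In upper bounds, we read $\Lambda(0)$ and $\sigma(0)$ as $-\infty$.
For a constant $f$ of norm $O(1)$, we have
\[ \|\sigma(\xi)^+\|=\inf_\mu\|(\Lambda(\xi)-\mu)^+\|,\qquad\|P\Lambda(\xi)-f\|=\sup_\mu\big\||\Lambda(\xi)-f|\wedge\mu\big\|. \]
By (D3), these two quantities do not change when $\xi$ is replaced with a copy.

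\begin{lemma}\label{le:disjoint}
Let $Y$ be definable from simple objects, and let $q\in Y$ satisfy $\delta(q\mid p)=\dim Y$, where $\dim Y$ and $\delta(p)$ are finite.
Let $f(q)$ be a vector that depends definably on $q$.\\
(a) Every sparse $f'\in\Sim_p$ is disjoint from $f(q)$.\\
(b) If $f(q)\in\Sim_p$, then $f(q)\in\Sim$.
\end{lemma}
\begin{proof}
Shrink $Y$ so that $\|f(\cdot)\|$ has a standard bound on it.
For (a), take $f_1$ that is simple over $p$ and within $\eta$ of $f'$.
Lemma \ref{le:sample} gives a simple $q_0\in Y$ with
\[ \big\||f_1|\wedge|f(q)|\big\|\le\big\||f_1|\wedge|f(q_0)|\big\|\le\eta. \]
The last step holds since $f'$ is sparse.
For (b), take $f_1$ that is simple over $p$ and within $\eta$ of $f(q)$.
Lemma \ref{le:sample} gives a simple $q_0$ with $\|f(q_0)-f_1\|\le\eta$.
In both parts, let $\eta\to0$.
\end{proof}

Intuitively, the next lemma says that at a typical place most lines have slopes of the same size.
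The reason is that many close points of $\ell$ spread out as their blocks do.
The size of the slope can therefore be read from the blocks alone.

\begin{lemma}\label{le:slope}
$P\Lambda(c)\in\Sim$.
\end{lemma}
\begin{proof}
Fix $\mu\ge\one$ and treat it as a constant.
For $\ell'\in\lines$ of slope $c'$, put $f(\ell')=T_\mu\Lambda(c')$.
It suffices to show that $f(\ell)\in\Sim$.

\parag{Recovering the slope from the blocks.}
We first show that, for every $\eta$, some object that is simple over a generic point lies within $\eta$ of $f(\ell)$.
Let $R$ and $N$ be large standard integers.
Take distinct and pairwise close generic points $z_m=(x_m,y_m)$, for $1\le m\le N$.
Let $\kappa$ be the list of their block indices, which is simple over $z_1$.

For a place $\nu$ and a real $t$, define
\[ \chi_{\nu,t}(x,x')=\begin{cases}\mathbf 1\{|x-x'|_\nu\le\exp t\}&\text{if $\nu$ is finite,}\\ \exp\big(-|x-x'|_\nu^2\exp(-2t)\big)&\text{if $\nu$ is infinite.}\end{cases} \]
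This is either an equivalence relation or a Gaussian kernel on $\mathbb C$.
So it is positive semidefinite and equals one on the diagonal.
Put $W=R\mu$.
Let $\mathbb E$ be the average over the pairs $(\nu,t)$ with $|t|\le W(\nu)$, with respect to $\omega_\nu\,dt$.
For $x\in A$, choose unit vectors $\Phi(x)$ with $\langle\Phi(x),\Phi(x')\rangle=\mathbb E\,\chi_{\nu,t}(x,x')$.
After taking standard parts, they lie in an ordinary Hilbert space.

Let $\Pi$ be the orthogonal projection onto the closed span of the $\Phi(x)$ with $x$ simple over $\kappa$.
Put $\psi_m=\Phi(x_m)-\Pi\Phi(x_m)$.
Given $\eta'>0$, approximate $\Pi\Phi(x_m)$ within $\eta'$ by a standard finite rational combination $\Psi_m$ of these spanning vectors.
For $m'\ne m$, Lemma \ref{le:close}(b) gives $\delta(x_{m'}\mid\kappa,x_m)=a$.
So Lemma \ref{le:sample}, applied to the block of $x_{m'}$, gives an $x$ that is simple over $\kappa$ and has
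\[ |\langle\Phi(x_m)-\Psi_m,\Phi(x_{m'})\rangle|\le|\langle\Phi(x_m)-\Psi_m,\Phi(x)\rangle|\le\eta'. \]
Letting $\eta'\to0$ shows that the $\psi_m$ are pairwise orthogonal.
Hence $\frac1N\sum_m\Phi(x_m)$ is within $2N^{-1/2}$ of a standard finite rational combination $\sum_l\alpha_l\Phi(x^*_l)$, where each $x^*_l$ is simple over $\kappa$.
Define
\[ G_A(\nu,t)=\frac1{N^2}\sum_{m,m'}\chi_{\nu,t}(x_m,x_{m'}),\qquad G_A^*(\nu,t)=\sum_{l,l'}\alpha_l\alpha_{l'}\chi_{\nu,t}(x^*_l,x^*_{l'}). \]
These are the squared seminorms of the two combinations with respect to $\chi_{\nu,t}$.
By Cauchy--Schwarz, $\mathbb E|G_A-G_A^*|\le8N^{-1/2}$.
Define $G_B$ and $G_B^*$ from the $y$-coordinates in the same way.
Since the points lie on $\ell$,
\begin{equation}\label{eq:shift}
G_B(\nu,t)=G_A(\nu,t-\log|c|_\nu).
\end{equation}

Call a place with $\mu(\nu)>0$ \emph{regular} if
\[ \big|\log|c|_\nu\big|+\frac1{N^2}\sum_{m\ne m'}\big|\log|x_m-x_{m'}|_\nu\big|\le\frac{W(\nu)}{100}. \]
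By Lemma \ref{le:scale}(a), the left side has norm at most $8$.
So the restriction of $\mu$ to the other places has norm at most $800/R$.
At a regular place, at most $N^2/25$ pairs $m\ne m'$ have $\big|\log|x_m-x_{m'}|_\nu\big|>W(\nu)/4$.
Also, $W(\nu)\ge R$ at infinite places.
When $R$ and $N$ are large, it follows that $G_A(\nu,t)\le1/3$ for $t\le-W(\nu)/2$, and that $G_A(\nu,t)\ge2/3$ for $t\ge W(\nu)/2$.

Let $\varphi$ be the piecewise linear function that is $0$ up to $1/3$ and $1$ from $2/3$ on.
By \eqref{eq:shift}, every regular place satisfies
\[ \log|c|_\nu=\int_{-W(\nu)}^{W(\nu)}\big(\varphi(G_A(\nu,t))-\varphi(G_B(\nu,t))\big)\,dt. \]
Let $f^*(\nu)$ be the same integral with $G_A^*$ and $G_B^*$.
After rounding, $f^*$ is simple over $\kappa$.
As $\varphi$ is $3$-Lipschitz,
\[ \|f(\ell)-T_\mu f^*\|=O\big(R^{-1}+R\|\mu\|N^{-1/2}\big), \]
with an absolute constant.
Choosing $R$ and then $N$ makes this smaller than $\eta$.

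\parag{Removing the dependence on the point.}
Put
\[ \theta(\eta)=\dim\lines-\dim\{\ell'\in\lines:\|f(\ell')-f(\ell)\|\le\eta\}. \]
This is bounded and monotone, so it has a limit $\theta_0$ as $\eta\to0$.
For $q\in\lines$, we have
\begin{equation}\label{eq:ball}
\|f(q)-f(\ell)\|\le\eta\quad\Longrightarrow\quad\delta(q)\ge\theta(2\eta).
\end{equation}
Indeed, the $\eta$-ball around $q$ contains $\ell$ and lies in the $2\eta$-ball around $\ell$.
So $\delta(\ell\mid q)\le\delta(\ell)-\theta(2\eta)$.

Apply Lemma \ref{le:sample}(b) with $p=\ell$ and with $\rho$ the indicator of being farther apart than $\eta$.
It gives a set $Y_0\subseteq\lines$, definable from a simple object, that meets the $\eta$-ball around $\ell$ and has $\dim Y_0\le\theta(\eta)$.
The first element $q$ of the intersection is simple over $\ell$.
Let $f_1$ be simple over a generic point $z$ and within $\eta$ of $f(\ell)$.
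Applying Lemma \ref{le:sample} to $q\in Y_0$ and $p=f_1$ gives a line $q_0$ with
\[ \|f(q_0)-f_1\|\le2\eta,\qquad\delta(q_0)\le\theta(\eta)-\delta(q\mid z). \]
By \eqref{eq:ball} and Lemma \ref{le:generic}(b),
\[ \theta(6\eta)\le\theta(\eta)-\min\{\theta(2\eta)/2,\,a+b\}. \]
Letting $\eta\to0$ gives $\theta_0=0$, so $\theta$ vanishes identically.
Thus $q$ is simple for every $\eta$, and $f(\ell)\in\Sim$.
\end{proof}

\begin{lemma}\label{le:infinite}
The fixed close pair satisfies $P\Lambda(e)\in\Sim$. Moreover, $H$ is infinite.
\end{lemma}
\begin{proof}
By Lemma \ref{le:slope}, $P\Lambda(e)=P\Lambda(d)+P\Lambda(c)\in\Sim_u$.
Hence $T_\mu\Lambda(e)=T_\mu P\Lambda(e)\in\Sim_u$ for every $\mu$.
Since $\delta(v\mid u)=\dim V$, Lemma \ref{le:disjoint}(b) gives $T_\mu\Lambda(e)\in\Sim$.
This proves the first assertion.

Suppose that $H$ is standard.
The vector $\sigma(e)$ is disjoint from $\one$.
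So for every $\eta$ there is a simple $f$ such that $\big|\log|y_2-y_1|_\nu-f(\nu)\big|\le\eta$ on infinite places of total weight at least $1-\eta$.
Let $Y$ be the set of elements of height at most $H$ in the blocks of $y_1$ and $y_2$.
By Lemma \ref{le:close}(b), $|Y|^{2-o(1)}$ frames in $Y^2$ share this property of $v$.
By the K\H ov\'ari--S\'os--Tur\'an theorem, these frames contain a complete bipartite graph $K_{2,3}$.

On infinite places of total weight at least $1-6\eta$, all six edges have length $\exp(f(\nu)\pm\eta)$.
Two distinct circles share at most two points.
By compactness, at each of these places one of the four non-edges has length at most $\tau\exp f(\nu)$, where $\tau\to0$ as $\eta\to0$.
So the ratio of some non-edge to an edge has absolute value at most $2\tau$ on places of total weight at least $1/5$.
Its height is at least $\frac15\log\frac1{2\tau}$ and at most $6H$.
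This is impossible when $\eta$ is small.
\end{proof}

We call $\xi$ \emph{small} if $h(\xi)=o(H)$.
Since $H$ is infinite, the small numbers form a field.
Also, $\one$ is the zero vector, so
\begin{equation}\label{eq:ultra}
\Lambda(\xi\pm\xi')\le\Lambda(\xi)\vee\Lambda(\xi'),\qquad\sigma(\xi\pm\xi')\le\sigma(\xi)\vee\sigma(\xi').
\end{equation}
The next lemma says that, as far as $\sigma$ can see, generic points are integral and $e$ is the numerator of the slope.

\begin{lemma}\label{le:integral}
(a) Every generic point $(x,y)$ has $\sigma(x)\le0$ and $\sigma(y)\le0$.\\
(b) Every close pair has $\sigma(e)=\sigma(c)\wedge0$.
Any two generic points have $\sigma(y-y')\le\sigma(c)\wedge0$.
\end{lemma}
\begin{proof}
(a) By Lemma \ref{le:generic}(a), the numbers $x,y,c_0$ are non-zero.
The vector $g=|\sigma(c)|+|\sigma(c_0)|$ is sparse and lies in $\Sim_\ell$.
From $y=cx+c_0$ and \eqref{eq:ultra}, we get $\sigma(x)^+\le\sigma(y)^++g$ and $\sigma(y)^+\le\sigma(x)^++g$.
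Since $\delta(y\mid x)=\dim B$, Lemma \ref{le:disjoint}(a) shows that $\sigma(x)$ and $\sigma(y)$ are disjoint.
Hence $\sigma(x)^+\le g$ and $\sigma(y)^+\le g$.

We claim that $\sigma(x_1)^+$ and $\Lambda(x_2)$ are disjoint for every close pair.
Let $i=i(x_2)$, and let $f_1$ be simple over $x_1$ and within $\eta$ of $\sigma(x_1)^+$.
Then $\delta(x_2\mid i,f_1)=a$.
Apply Lemma \ref{le:sample} over $i$ to the non-zero elements of height at most $H$ in block $i$.
It gives a set $Y_0$ of dimension zero and $x_0\in Y_0$ with
\[ \big\||f_1|\wedge|\Lambda(x_2)|\big\|\le\big\||f_1|\wedge|\Lambda(x_0)|\big\|. \]
Let $M'=n^{o(1)}$ be a power of two with $M'\ge|Y_0|$.
Let $i$ vary in the formula that defines $Y_0$, and take the union of the resulting sets that have size at most $M'$.
This union contains $x_0$, is definable from simple objects, and has dimension at most $r$.
Since $x_0$ determines $i$, Lemma \ref{le:close}(c) gives $\delta(x_0\mid\ell)\ge r$.
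By Lemma \ref{le:disjoint}(a), $g$ is disjoint from $\Lambda(x_0)$.
So the right side above is at most $\eta$, and the claim follows.

Now take $N$ distinct and pairwise close copies of $(x,y)$ over $\ell$.
They give $N$ disjoint non-negative vectors of norm $\|\sigma(x)^+\|$, all bounded by $g$.
As $N$ is arbitrary, $\sigma(x)^+=0$.
The proof for $y$ is the same.

(b) By (a), both $\sigma(d)$ and $\sigma(e)$ are non-positive.
They are disjoint by Lemmas \ref{le:close}(b) and \ref{le:disjoint}(a).
Since $\sigma(e)-\sigma(d)=\sigma(c)$, we get $\sigma(e)=\sigma(c)\wedge0$.
Finally, $\sigma(y-y')\le0$ and $\sigma(y-y')=\sigma(c)+\sigma(x-x')\le\sigma(c)$.
\end{proof}

For the fixed close pair, add to the constants a sequence of simple objects that converges to $P\Lambda(e)$.
A \emph{good pair} is a copy of the fixed pair over $\ell$ and the present constants.
All good pairs are close, satisfy Lemma \ref{le:scale}(b), and have the same $P\Lambda(e)$.
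From now on $(u,v)$ may denote any good pair.

\begin{lemma}\label{le:rigid}
Let $(u,v)$ and $(u',v')$ be good pairs.\\
(a) The ratio $e'/e$ is small.\\
(b) $\delta(v\mid v',j(y_1))=0$.\\
(c) If $\xi\ne0$ and $e/\xi$ is small, then $\delta(v\mid y_1,\xi)=0$.
\end{lemma}
\begin{proof}
(a) We have $P\Lambda(e')=P\Lambda(e)$, and Lemma \ref{le:integral}(b) gives $\sigma(e')=\sigma(e)$.

(b) Put $\mathbf j=(j(y_1),j(y_2))$.
For each $\eta$, take a constant $f_\eta$ within $\eta$ of $P\Lambda(e)$.
Since $\sigma(e)\le0$, we have $\|(\Lambda(y_1-y_2)-f_\eta)^+\|\le\eta$.
Recall that $\delta(y_2\mid\mathbf j,y_1)=b$.
So Lemma \ref{le:sample} gives a number $y_\eta$ of height at most $H$, simple over $\mathbf j$, with $\|(\Lambda(y_1-y_\eta)-f_\eta)^+\|\le\eta$.
Let $Q$ consist of $v'$, $\mathbf j$, and all the $y_\eta$.
Let $\tilde v=(\tilde y_1,\tilde y_2)$ be a fresh copy of $v$ over $Q$.

Both norm bounds also hold for $\tilde v$.
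Applying \eqref{eq:ultra} along the path $\tilde y_2,\tilde y_1,y_\eta,y_1$ and letting $\eta\to0$ gives
\[ P\Lambda(\tilde y_m-y_1)\le P\Lambda(e)\qquad(m=1,2). \]
By Lemma \ref{le:integral}(b), $\sigma((y_m-y'_1)/e')\le0$.
The same then holds for $\tilde y_m$.
So \eqref{eq:ultra} gives
\[ \sigma(\tilde y_m-y_1)\le\sigma(e')=\sigma(e). \]
Adding the two inequalities gives $\Lambda([\tilde y_m]_v)\le0$, so $[\tilde y_m]_v$ is small.
By Lemma \ref{le:scale}(b), $\delta(\tilde v\mid v)=0$.
Since the copy is fresh, $\delta(v\mid Q)=0$.
This proves (b), because every element of $Q$ is simple over $(v',j(y_1))$.

(c) Let $\tilde y_2$ be a fresh copy of $y_2$ over $(y_1,\xi,j(y_2))$.
Then $(\tilde y_2-y_1)/\xi$ is small, and so is $[\tilde y_2]_v$.
Lemma \ref{le:scale}(b) gives $\delta(y_2\mid y_1,\xi,j(y_2))=0$.
Finally, $j(y_2)$ is simple over $y_1$.
\end{proof}

\section{The main structural result}\label{sec:main}

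We keep the setting of the two preceding sections.
We first show that two good pairs have few relative positions.
From this we deduce that the line determines the gaps $d$ and $e$, and then that there are few gaps.

\begin{lemma}\label{le:ratio}
Let $u$ be a frame, let $\lambda=[x]_u$ be independent of $u$ over $Q$, and let $s\ge0$.
If $2a+s\le\delta(u\mid Q)<\infty$ and $\delta(x\mid Q)\le a+s$, then $\delta(\lambda\mid Q)\le s$.
\end{lemma}
\begin{proof}
Suppose that $\theta=\delta(\lambda\mid Q)>0$.
Apply \eqref{eq:ST} to the point $(\lambda,x)$ and the line $t\mapsto x_1+t(x_2-x_1)$.
Since $a>0$, the second alternative is false.
The first gives $2a+s+3\theta\le2(\theta+a+s)$.
\end{proof}

The \emph{relative position} of good pairs $(u,v)$ and $(u',v')$ is the affine map $w(t)=\lambda+\gamma t$, where
\[ \lambda=[x'_1]_u=[y'_1]_v,\qquad\gamma=d'/d=e'/e. \]

\begin{lemma}\label{le:position}
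If the two good pairs are independent over $\ell$, then $\delta(w)=\delta(\lambda\mid u,v)=r$.
\end{lemma}
\begin{proof}
Both $z'_1$ and $(u',v')$ have dimension $r$ over $\ell$.
So $\delta(\lambda\mid u,v)=\delta(w\mid u,v)=r$.
By Lemma \ref{le:rigid}(b), $\delta(w\mid v)\le\delta(j(y'_1))\le r$.
Thus $w$ and $u$ are independent over $v$.
As $u$ and $v$ are independent, $w$ is independent of $u$.
Lemma \ref{le:ratio} with $s=r$ gives $\delta(\lambda)\le r$.

Let $Q=(\lambda,i(x'_1))$, which is determined by $(\lambda,u)$.
We have $\delta(w\mid Q,u)=\delta(w\mid\lambda)$, so both equal $\delta(w\mid Q)$.
Also, $\delta(u\mid Q)\ge2a$ and $\delta(x'_2\mid Q)\le a$.
Applying Lemma \ref{le:ratio} with $s=0$ to $w(1)=[x'_2]_u$ gives $\delta(w\mid\lambda)=0$.
\end{proof}

\begin{lemma}\label{le:constant}
For every good pair, $d$ and $e$ are simple over $\ell$.
\end{lemma}
\begin{proof}
Let $(u',v')$ be a fresh copy of $(u,v)$ over $\ell$, with relative position $w$.
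Two successive fresh copies of $(u',v')$ over $(u,v)$ give copies $w_1,w_2$ of $w$ with $\delta(w_1,w_2)=2r$.
The relative position of these two pairs is $w_1^{-1}\circ w_2$, which has dimension $r$ by Lemma \ref{le:position}.
By Cauchy--Schwarz, every definable set $W\ni w$ of non-axis-parallel lines has $E(W)\ge n^{3r-o(1)}$.

We may shrink $W$ so that $\dim W$ is arbitrarily close to $r$.
So, by Theorem \ref{th:PRRW}, for every such $W$ and every $\eta$ some point of the projective plane is on $n^{r-\eta}$ lines of $W$.
By saturation, a single point $\pi$ works for all $W$ and $\eta$.
By (D2), some copy of $w$ passes through $\pi$ and has dimension $r$ over $\pi$.
Two independent such copies determine $\pi$, so $\delta(\pi)+2r\le2r$.
By (D3), the line $w$ itself passes through a simple point, which we again call $\pi$.

Suppose that $\pi$ is at infinity.
Then $\gamma$ is simple, so $\delta(d'\mid\ell)=\delta(d'\mid\ell,u,v)=0$.
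The same holds for $d$ and for $e=cd$, as asserted.

It remains to exclude a finite point $\pi=(\pi_1,\pi_2)$.
Take three successive fresh copies of $(u',v')$ over $(u,v,\pi)$.
Write their $y$-frames as $v^{(m)}=(y^{(m)},y^{(m)}+e^{(m)})$.
From $w(\pi_1)=\pi_2$ we get $y^{(m)}+\pi_1e^{(m)}=y_1+\pi_2e$ for each $m$.
Hence
\begin{equation}\label{eq:pencil}
y^{(m)}-y^{(1)}=\pi_1(e^{(1)}-e^{(m)}).
\end{equation}
The $y^{(m)}$ are distinct, so $\pi_1\ne0$.
Put $f=(y^{(1)},y^{(2)})$ and $\xi=(y^{(2)}-y^{(1)})/\pi_1$.
By \eqref{eq:pencil} and Lemma \ref{le:rigid}(a), both $e^{(1)}/\xi$ and $[y^{(3)}]_f$ are small.
Lemma \ref{le:rigid}(c) shows that $v^{(1)}$ is simple over $f$.
Thus
\[ \delta(f)=\delta(v^{(1)},y^{(2)})\ge(2b+r)+r=2\dim B. \]

We also have $\delta(y^{(3)}\mid f)\ge r$.
By Lemma \ref{le:sample}(a), $\dim B_{H'}(f)>0$ for some integer $1\le H'=o(H)$.
Lemma \ref{le:beck} gives a simple frame $f'$ with $D(f,f')=o(H)$.
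Then $\xi'=(f'_1-f'_0)/\pi_1$ is simple and $e^{(1)}/\xi'$ is small.
Lemma \ref{le:rigid}(c) now gives $\delta(v^{(1)})=\delta(y^{(1)})$.
That is, $2b+r=b+r$, which contradicts $b>0$.
\end{proof}

\begin{lemma}\label{le:gaps}
Every good pair has $\delta(d)=a$ and $\delta(e)=b$.
\end{lemma}
\begin{proof}
By Lemmas \ref{le:constant} and \ref{le:close}(a), there are three distinct and pairwise close copies of $z_1$ over $(\ell,d)$.
Together with their translates by $(d,e)$, they form three good pairs.
We may assume that one of these is $(u,v)$.
Write the first points of the three pairs as $z_1+\xi\cdot(d,e)$, where $\xi$ runs over a set $\Xi\ni0$ of size three.

By Lemma \ref{le:rigid}(b), each $\xi\in\Xi$ is simple over $v$, and hence independent of $u$.
With $i=i(x_1)$, this gives $\delta(\xi)=\delta(\xi\mid i)=\delta(\xi\mid u)$.
Lemma \ref{le:ratio}, over $i$ and with $s=0$, shows that $\xi$ is simple.
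So every element of the countable field $\mathbb K=\mathbb Q(\Xi)$ is simple.
By closeness,
\begin{equation}\label{eq:six}
\delta(x_1+\xi d\mid i)\le a\qquad\text{for all }\xi\in\Xi\cup(\Xi+1).
\end{equation}

Let $\tilde d$ be a fresh copy of $d$ over $(x_1,\Xi)$, so that $\delta(x_1,d,\tilde d\mid i)=3a$.
Call a point $[t_0:t_1:t_2]\in\mathbb P^2(\mathbb K)$ \emph{thin} if $\delta(t_0x_1+t_1d+t_2\tilde d\mid i)\le a$.
Suppose that two distinct lines each contain two thin points.
Over $i$, each of the two pairs of linear forms has dimension at most $2a$.
Each pair determines the form of the intersection point, and together they determine $(x_1,d,\tilde d)$.
By \eqref{eq:submod}, the intersection point is thin.

The four points $[1:\xi:0]$ and $[1:0:\xi]$, with $\xi\in\Xi\setminus\{0\}$, are thin and in general position.
So the thin points form a projective subplane.
By von Staudt's constructions of sums and products, in suitable coordinates this subplane is $\mathbb P^2(\mathbb K_0)$ for a subfield $\mathbb K_0\subseteq\mathbb K$.

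Consider the map $[t_0:t_1:0]\mapsto[t_0:t_0+t_1:0]$, which acts on a line of the subplane.
By \eqref{eq:six}, it sends three thin points to thin points.
So in the new coordinates it is given by a $2\times2$ matrix over $\mathbb K_0$.
This matrix has a repeated eigenvalue, which is half of its trace.
Hence its unique fixed point is defined over $\mathbb K_0$.
That is, $[0:1:0]$ is thin, and $\delta(d\mid i)\le a$.

By Lemmas \ref{le:close}(c) and \ref{le:constant}, $i$ is independent of $d$.
So $\delta(d)\le a$.
Equality holds because $\delta(x_1,d)=2a+r$.
The same argument, starting from \eqref{eq:six} with $y_1,e,j(y_1),b$ in place of $x_1,d,i,a$, gives $\delta(e)=b$.
\end{proof}

We can now prove the results that were stated in the introduction.

\begin{proof}[Proof of Theorem \ref{th:rich}]
We show that the supposed counterexample satisfies all three conclusions, with $n^{-o(1)}$ in place of $n^{-\eps}$.

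\parag{The energies of $A$ and $B$.}
Take $\lambda$ as in Lemma \ref{le:position}.
By that lemma and Lemma \ref{le:gaps}, the numbers $x_1,d,\lambda$ are jointly independent, with dimensions $a+r,a,r$.
Also, $x_1+\lambda d\in A$.
Let $(\lambda_m,d_m)$, for $m\ge1$, be successive fresh copies of $(\lambda,d)$ over $x_1$.
Put $\zeta_m=\lambda_1d_1+\dots+\lambda_md_m$.
This number is independent of $(\ell,z_1)$.

Write $\xi=\lambda_{m+1}d_{m+1}$.
Applying \eqref{eq:submod} to $(x_1+\zeta_m,\xi)$ and $(x_1+\xi,\zeta_m)$ gives
\[ \delta(x_1+\zeta_{m+1})\le\delta(x_1+\zeta_m)+\delta(x_1+\xi)-\delta(x_1). \]
By induction, $\delta(x_1+\zeta_m)\le a+r$ for all $m$.
In particular, $\beta_m=\delta(\zeta_m)\le a+r$.
Next, apply \eqref{eq:ST} to the line $t\mapsto\zeta_m+td_{m+1}$ and its point $(\lambda_{m+1},\zeta_{m+1})$, with $\theta=r$.
This gives
\[ \beta_{m+1}\ge\min\{(\beta_m+a+r)/2,\ \beta_m+a\}. \]
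Hence $\beta_m\to a+r$.
Lemma \ref{le:energy} gives $E^+(A)\ge|A|^3n^{-o(1)}$.
The same argument applies to $B$.

\parag{The parallel family.}
We have $a+b=\delta(c\mid z_1)\le\delta(c)\le\delta(d)+\delta(e)=a+b$.
So $\delta(c)=a+b$ and $\delta(c_0\mid c)=\delta(\ell)-\delta(c)=1-r$.

Fix $\eta$.
Performing the above construction in one coordinate and then in the other gives a point $\zeta$, independent of $(\ell,z_1)$, with $\delta(\zeta)\ge1-\eta$.
Moreover, $z^*=z_1+\zeta$ has $\delta(z^*)\le1$.
Let $p(x,y)=y-cx$, so that $p(z_1)=c_0$.
By conditioning on $\zeta$, we get
\[ \delta(p(z^*)\mid c)\ge1-r,\qquad\delta(z^*\mid c,p(z^*))\ge r. \]
The left sides sum to at most one, so both inequalities are equalities.
By independence,
\[ \delta(\zeta\mid c,p(\zeta))=\delta(z^*\mid c,p(z^*),z_1)\le r. \]
Therefore $\delta(p(\zeta)\mid c)\ge1-r-\eta$.

Let $X$ be the set of $y$-intercepts of the lines of $\lines$ with slope $c$.
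Apply Lemma \ref{le:energy} over $c$ to $c_0\in X$ and $p(\zeta)$, whose sum is $p(z^*)$.
Letting $\eta\to0$ gives $E^+(X)\ge n^{3-3r-o(1)}=n^{3-o(1)}/k^3$.

By \L o\'s's theorem, some member of the sequence of counterexamples satisfies all three conclusions.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\eta_0$ be given by Theorem \ref{th:rich} for $\eps'=\min\{\eps,\alpha-1/3\}$.
Put $\eta_1=\min\{\eta_0/6,\eps'\}$ and $k=\lceil n^{1/3-\eta_1}\rceil$.
Since $\eps'\le1/6$, for large $n$ we have $n^{\eps'}\le k\le n^{1/3}\le n^{\alpha-\eps'}$.
Also, $n^{2-\eta_0}/k^3\le n^{1-3\eta_1}$ and $n^{3-\eps'}/k^3\ge n^{2-\eps}$.

Group the non-vertical $k$-rich lines of $\lines$ by slope.
Let $\lines'$ be the union of the groups whose $y$-intercepts have additive energy at least $n^{2-\eps}$.
Such a group has at least $n^{2/3-\eps/3}$ lines and at most $n/k\le n^{2/3+\eps}$ lines.
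This gives (a) and (b).

By Theorem \ref{th:rich}, fewer than $n^{1-3\eta_1}$ lines of $\lines\setminus\lines'$ are $k$-rich.
By Theorem \ref{th:ST}, they form $O(n^{4/3-2\eta_1})$ incidences.
The lines that are not $k$-rich form at most $n^{4/3-\eta_1}$ incidences.
So we may take $\eta=\eta_1/2$.
If $I(A\times B,\lines)>n^{4/3-\eta}$, then the same count shows that at least $n^{1-3\eta_1}$ lines of $\lines$ are $k$-rich.
Theorem \ref{th:rich} then gives (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:conc}]
Apply Theorem \ref{th:main} with $\eps=(\gamma-1/3)/2$.
Concurrent lines have distinct slopes, so each family has at most $n^{1/3+\eps}$ lines in $\lines'$.
For large $n$, at least half of each family is therefore outside $\lines'$.
Since $I(A\times B,\lines\setminus\lines')\le n^{4/3-\eta}$, only $O(n^{1-\eta})$ proper lines are outside $\lines'$.
The concurrent case of Theorem \ref{th:SS} requires $\Omega(n/\log n)$ proper lines in families of size $\Omega(n^{1/2})$, so it cannot occur.
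\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bays and E.~Breuillard, Projective geometries arising from Elekes--Szab\'o problems, arXiv:1806.03422.

\bibitem{Beck} J.~Beck, On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry, \emph{Combinatorica} 3 (1983), 281--297.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{Cur} G.~Currier, Sharp Szemer\'edi--Trotter constructions from arbitrary number fields, arXiv:2304.04900.

\bibitem{CSY} G.~Currier, J.~Solymosi, and H.-H.~H.~Yu, On the structure of extremal point-line arrangements, arXiv:2409.06115.

\bibitem{DSS} S.~Dasu, A.~Sheffer, and J.~Shen, Structural Szemer\'edi--Trotter for lattices and their generalizations, arXiv:2310.00191.

\bibitem{El} G.~Elekes, On linear combinatorics I, \emph{Combinatorica} 17 (1997), 447--458.

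\bibitem{GS} L.~Guth and O.~Silier, Sharp Szemer\'edi--Trotter constructions in the plane, arXiv:2112.00306.

\bibitem{He} S.~Heinrich, Ultraproducts in Banach space theory, \emph{J. Reine Angew. Math.} 313 (1980), 72--104.

\bibitem{Hr} E.~Hrushovski, On pseudo-finite dimensions, \emph{Notre Dame J. Form. Log.} 54 (2013), 463--495.

\bibitem{KS} N.~H.~Katz and O.~Silier, Structure of cell decompositions in extremal Szemer\'edi--Trotter examples, preprint, 2023.

\bibitem{KT} N.~H.~Katz and T.~Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, \emph{Math. Res. Lett.} 6 (1999), 625--630.

\bibitem{OAI} OpenAI, A power saving for planar unit distances, preprint, github.com/openai/math, 2026.

\bibitem{PRRW} G.~Petridis, O.~Roche-Newton, M.~Rudnev, and A.~Warren, An energy bound in the affine group, arXiv:1911.03401.

\bibitem{SS} A.~Sheffer and O.~Silier, A structural Szemer\'edi--Trotter theorem for Cartesian products, arXiv:2110.09692.

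\bibitem{Sol} J.~Solymosi, Dense arrangements are locally very dense I, arXiv:math/0504009.

\bibitem{ST} E.~Szemer\'edi and W.~T.~Trotter, Extremal problems in discrete geometry, \emph{Combinatorica} 3 (1983), 381--392.

\bibitem{VV} N.~Vereshchagin and P.~Vit\'anyi, Rate distortion and denoising of individual data using Kolmogorov complexity, \emph{IEEE Trans. Inform. Theory} 56 (2010), 3438--3454.

\end{thebibliography}
\end{document}
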